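\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\allowdisplaybreaks

\title{The Price of Unaligned Codebooks in Distributed Interference Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $K$-user multiple access channel with independent states, each known non-causally to one transmitter. The best known schemes use aligned codebooks, such as a common lattice. We determine the largest sum rate that is possible without alignment. When arbitrary codes are used behind independent random interleavers, the sum capacity equals the single-letter random binning rate. This holds for every finite-alphabet channel, and for the Gaussian dirty channel with arbitrary parameters. For strong interference and high SNR we evaluate the Gaussian rate exactly, for all $K$ and all power ratios. Two users of equal power lose $0.168$ bit. This settles a conjecture of Philosof and Zamir: the loss they predicted exists, but it is not the $0.254$-bit shaping loss. If the interleavers keep segments of $m$ symbols intact, the loss stays positive for every $m$, and at equal powers it is $\frac{\log m}{2m}+O(\frac1m)$.
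\end{abstract}

\section{Introduction}
Interference that is known to a single transmitter can be handled by random binning \cite{GP}, and on the Gaussian channel it then costs nothing \cite{Costa}. The picture changes when the knowledge is split among several transmitters. The best known schemes then make all transmitters quantize to the same lattice or linear code, so that the receiver faces one quantization ambiguity and not one per user \cite{PZEK,PZ,Wang}. This is a standard example of the need for algebraic structure in networks. The usual evidence, however, is a comparison between two particular schemes. To show that shared structure is necessary, and to find what it is worth, one needs a converse for all codes that lack it.

We prove such a converse and show that it is tight. Our main example is the Gaussian dirty multiple access channel (MAC)
\begin{align}
y=\sum_{i=1}^K x_i+\sum_{i=1}^K s_i+z. \label{eq_model}
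\end{align}
The noise $z\sim\mathcal N(0,N_o)$ and the interferences $s_i\sim\mathcal N(0,Q_i)$ are mutually independent and i.i.d.\ over time. Transmitter $i$ sees the whole sequence of $s_i$ in advance, has a message $w_i$ of rate $R_i$, and has power $P_i$. We take $K\ge2$ and $P_1\ge\dots\ge P_K>0$.

\subsection{Related Works}
Random binning was extended to the MAC with independent states by Jafar \cite{Jafar}. Philosof, Zamir, Erez and Khisti \cite{PZEK} showed that binning with Costa's Gaussian auxiliaries gives no positive rate on \eqref{eq_model} under strong interference, while a common lattice is optimal at high SNR. Wang \cite{Wang} used layered lattices to find the capacity region of \eqref{eq_model} to within a gap that depends only on $K$. Coset codes for general discrete channels are studied in \cite{PP}, and outer bounds for the case of one informed transmitter in \cite{Yang}.

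The closest work is that of Philosof and Zamir \cite{PZ}. In the spirit of K\"orner and Marton \cite{KM}, they proved that the random binning region of a binary dirty MAC is strictly smaller than the capacity region. For \eqref{eq_model} with $K=2$, strong interference and high SNR, they conjectured that binning with the best auxiliaries loses exactly $\frac12\log_2\frac{\pi e}{6}\approx0.254$ bit \cite[Conjecture~1]{PZ}. We know of no earlier proof that this loss is even positive.

Converses for classes of codes have been studied in other settings. Bandemer, El Gamal and Kim \cite{BEK} found the optimal rates of given random superposition ensembles on interference networks. Shirani and Pradhan \cite{SP} showed that single-letter ensembles preserve little correlation between distributed encoders. In the present paper the code of each individual user is unrestricted.

\subsection{Main Contribution}
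We model the absence of alignment by giving each user an independent random interleaver, known to the receiver. A user may employ any code, including a lattice code of any dimension. What the users cannot do is match their codes to each other. Let $C_m$ be the sum capacity when the interleavers move segments of $m$ symbols, and let $C$ be the ordinary sum capacity.

Our first result is the coding theorem
\begin{align}
C_1=\sR_1:=\sup\Big\{I(u_{[1:K]};y)-\sum_{i=1}^K I(u_i;s_i)\Big\}. \label{eq_R1}
\end{align}
The supremum is over test channels $\prod_i p(u_i,x_i|s_i)$ that meet the cost constraints in expectation and have $I(u_i;s_i)<\infty$. The theorem holds for every finite-alphabet MAC with independent states, and for \eqref{eq_model} with any $P_i$, $Q_i$ and $N_o$. Thus every gain in sum rate over plain binning requires aligned codebooks.

Our second result solves the optimization \eqref{eq_R1} for the Gaussian channel at strong interference and high SNR. A scalar modulo operation with truncated Gaussian inputs is optimal. At equal powers, $C-C_1$ tends to $0.168$ bit for two users and to $0.201$ bit for three. The value conjectured in \cite{PZ} appears in the limit $K\to\infty$. We also show that $C-C_m$ stays bounded away from zero for every $m$, so no finite-letter extension of random binning achieves capacity.

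The converse for \eqref{eq_R1} combines the telescoping argument of \cite{GP} with the fact that revealing a few coordinates decorrelates the others. That fact is known as pinning or correlation rounding \cite{Montanari,RT,CKPZ}, and it is related to wringing \cite{Ahlswede}. The Gaussian converse reduces the problem to an inequality for entropy-constrained quantizers. A connection of this kind was suggested in \cite{PZ}, following \cite{ESZ}. Scalar lattices with truncated Gaussian shaping were used for the single-user channel in \cite{Sener}.

\subsection{Notations}
\begin{itemize}
\item The block length is $N$, and $x[t]$ is the symbol at time $t$. For a set of times $\cT$, $x[\cT]$ denotes the corresponding symbols.
\item We write $[a:b]=\{a,\dots,b\}$ and $u_J=(u_i)_{i\in J}$. A symbol without its user index stands for the tuple of all users.
\item Logarithms are natural unless a value is given in bits. The volume of a set $B\subset\R^m$ is $|B|$.
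\item $\eta(r)$ is the largest entropy of an integer-valued random variable whose mean absolute value is at most $r$. It is concave and increasing, and $\eta(r)\to0$ as $r\to0$.
\end{itemize}

\subsection{Paper Organization}
Section~\ref{sec_int} defines interleaved codes and proves \eqref{eq_R1}. Section~\ref{sec_scheme} gives the test channels for the Gaussian problem. Section~\ref{sec_gap} determines the gap to capacity, and Section~\ref{sec_conc} concludes. The longer Gaussian proofs are in the appendices.

\section{Multiple Access with Independent Interleavers}\label{sec_int}
We begin with finite input and state alphabets.

\begin{definition}[Finite Channel]
A finite channel is a memoryless MAC $p(y|x,s)$ with finite input and state alphabets. The states $s_1,\dots,s_K$ are independent and i.i.d.\ over time. The output is either finite, or a function of $(x,s)$ plus nondegenerate Gaussian noise. User $i$ has a nonnegative cost function, a letter of zero cost, and a budget $P_i>0$.
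\end{definition}

In this section $H$ denotes differential entropy when it is applied to a continuous output. The next definition applies both to finite channels and to \eqref{eq_model}.

\begin{definition}[Interleaved Code]\label{def_int}
An encoder $f_i$ maps a message and a state sequence to an input sequence of total cost at most $NP_i$. It may use private randomness. Let $\pi_1,\dots,\pi_K$ be uniform permutations of $[1:N]$, independent of each other and of everything else. Transmitter $i$ forms
\begin{align*}
\tilde s_i[\pi_i(t)]=s_i[t],\qquad \tilde x_i^N=f_i(w_i,\tilde s_i^N),\qquad x_i[t]=\tilde x_i[\pi_i(t)].
\end{align*}
The decoder knows $\pi$. The error probability is averaged over $\pi$ and over independent uniform messages. The supremum of the achievable sum rates is $C_1$.
\end{definition}

We define $C_m$ and $\sR_m$ by applying Definition~\ref{def_int} and \eqref{eq_R1} to the channel whose letters are segments of $m$ symbols, and dividing by $m$. Fixing a good realization of $\pi$ shows that $C_m\le C$.

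\begin{remark}
Suppose the users draw their encoders independently, each from an ensemble that is invariant under permutations of time. Inserting interleavers then leaves the average error probability unchanged. Hence $C_1$ bounds the sum rate of every such ensemble, whatever layering, binning or algebraic structure each user employs.
\end{remark}

The result for finite channels is stated in two lemmas and a theorem.

\begin{lemma}[Outer Bound]\label{lem_out}
Every sequence of interleaved codes for a finite channel satisfies
$\limsup_{N\to\infty}\frac1N I(w;y^N|\pi)\le\sR_1$.
\end{lemma}
\begin{IEEEproof}
See Section~\ref{subsec_conv}.
\end{IEEEproof}

\begin{lemma}[Inner Bound]\label{lem_in}
For a finite channel, $C_1\ge\sR_1$.
\end{lemma}
\begin{IEEEproof}
See Section~\ref{subsec_ach}.
\end{IEEEproof}

\begin{theorem}[Sum Capacity without Alignment]\label{thm_int}
For every finite channel and every $m\ge1$, $C_m=\sR_m$.
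\end{theorem}
\begin{IEEEproof}
For $m=1$, combine the two lemmas with Fano's inequality. The $m$-th extension of a finite channel is again a finite channel.
\end{IEEEproof}

Both proofs use the following form of $\sR_1$. Let $v_i=(s_i,x_i)$ have alphabet $\cV_i$, and let $\cV=\prod_i\cV_i$. For a distribution $\mu$ on $\cV$, let $\sH(\mu)$ be the entropy of the output when $v\sim\mu$. This is a continuous function on the simplex.

Describe the test channel of user $i$ by the posterior $\nu_i=p(v_i|u_i)$, which is a random distribution on $\cV_i$. Write $\nu_i^s$ for its state marginal. The $\nu_i$ are independent, and the objective in \eqref{eq_R1} equals
\begin{align}
F=\sH\Big(\bigotimes_i\E\nu_i\Big)-\E\,\sH\Big(\bigotimes_i\nu_i\Big)-\sum_i\big[H(\E\nu_i^s)-\E H(\nu_i^s)\big]. \label{eq_F}
\end{align}
Call the laws of the $\nu_i$ \emph{$\gamma$-admissible} if each $\E\nu_i$ has cost at most $P_i+\gamma$ and has state marginal within $\gamma$ of $p(s_i)$ in $\ell_1$. Any $0$-admissible laws define a test channel, by taking $u_i=\nu_i$.

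The function $F$ is bounded and weakly continuous on a compact space of laws. Therefore
\begin{align}
\lim_{\gamma\downarrow0}\ \max_{\gamma\text{-admissible}}F=\sR_1. \label{eq_cont}
\end{align}
Replacing $\nu_i$ by its conditional mean on a fine finite partition also shows that finite auxiliaries suffice in \eqref{eq_R1}.

\subsection{Motivating Example}
Consider the binary channel $y=x_1\oplus x_2\oplus s_1\oplus s_2$ of \cite{PZ}, with uniform states and inputs of relative weight at most $q<\frac12$. Let $H_b$ be the binary entropy in bits. Each transmitter can move its state into a chosen coset of a covering code of rate $1-H_b(q)$. If both use the same linear code, the two quantization words add up to a single codeword. The receiver pays $1-H_b(q)$ once, and the sum rate is the capacity $H_b(q)$.

With unrelated random codes the receiver pays twice, which leaves $2H_b(q)-1$. One might hope to avoid the second payment by designing better codes for the individual users. Theorem~\ref{thm_int} rules this out. Together with \cite[Theorem~2]{PZ}, it bounds every interleaved code by the concave envelope of $\max\{0,2H_b(q)-1\}$.

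\subsection{Achievability}\label{subsec_ach}
This part is standard random binning. By continuity we may assume that the auxiliaries and the output are finite and that the cost constraints hold strictly. Define
\begin{align*}
g(J)=I(u_J;y|u_{J^c})-\sum_{i\in J}I(u_i;s_i).
\end{align*}
The objective in \eqref{eq_R1} is $g([1:K])$.

Suppose $g(J)\le0$ for some nonempty $J$. Delete the auxiliaries $u_J$, and let these users generate $x_i$ from $s_i$ memorylessly and send no message. The objective becomes $g([1:K])-g(J)$, which is no smaller. After repeating this step, we may assume that $g$ is positive on all nonempty sets of remaining users. If no user remains, the original objective was at most zero and there is nothing to prove.

The $u_i$ are independent, so $g$ is submodular. The nonnegative rates with $\sum_{i\in J}R_i\le g(J)$ for all $J$ therefore form a polymatroid, with rank function $\min_{J'\supseteq J}g(J')$. Its largest sum rate is the objective.

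The interior of this region is achieved by binning at each transmitter and joint typicality decoding. This is shown in \cite{Jafar} for two users, and the same covering and packing argument \cite{EK} applies to $K$ users. The codewords are i.i.d., each encoder selects one by joint typicality with its state, and the input is then generated memorylessly. An input that exceeds the budget is replaced by zero-cost letters. This ensemble is independent across users and invariant under permutations of time, so interleaving does not change its error probability. This proves Lemma~\ref{lem_in}.

\subsection{Converse Proof}\label{subsec_conv}
We first bound the rate as if the transmitters cooperated. We then show that the interleavers force the resulting auxiliary variable to split into $K$ independent parts.

\begin{IEEEproof}[Proof of Lemma~\ref{lem_out}]
Let $\tilde v_i=(\tilde s_i,\tilde x_i)$, so that $v_i[t]=\tilde v_i[\pi_i(t)]$. Since the states are i.i.d., $(w,\tilde v^N)$ is independent of $\pi$. Let $\tau_i$ be the type of $\tilde v_i^N$. Then $H(\tau)=O(\log N)$.

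{\flushleft 1) \emph{Telescoping.}}
Fix an integer $L$ and set aside the first $2L$ times. Let $\cT=[2L+1:N]$. For $k\in[0:L]$ and $t\in\cT$, define
\begin{align*}
a_k=\big(w,\pi,\tau,v[1:k]\big),\qquad b_{t,k}=\big(a_k,\ y[2L+1:t-1],\ s[t+1:N]\big).
\end{align*}
With constants that depend only on $L$ and the channel,
\begin{align}
I(w;y^N|\pi)
&\overset{\rm(a)}{\le} H(y[\cT]\,|\,\pi)-H(y[\cT]\,|\,w,\pi)+O(1)\notag\\
&\overset{\rm(b)}{\le} \sum_{t\in\cT}H(y[t]\,|\,\tau)-H(y[\cT]\,|\,a_k)+O(\log N)\notag\\
&\overset{\rm(c)}{=} \sum_{t\in\cT}\big[H(y[t]\,|\,\tau)-H(y[t]\,|\,b_{t,k})+H(s[t]\,|\,b_{t,k})\big]-H(s[\cT]\,|\,a_k)+O(\log N)\notag\\
&\overset{\rm(d)}{\le} \sum_{t\in\cT}\Big[H(y[t]\,|\,\tau)-H(y[t]\,|\,b_{t,k})-\sum_i I(s_i[t];b_{t,k})\Big]+O(\log N). \label{eq_tel}
\end{align}
Here (a) holds because the first $2L$ outputs carry at most $2L\log|\cV|$ nats about $w$. Step (b) uses $H(\tau)=O(\log N)$ and the fact that conditioning reduces entropy. Step (c) telescopes the entropies $H(y[2L+1:t],s[t+1:N]\,|\,a_k)$. Step (d) uses subadditivity over the users, the independence of $s^N$ and $(w,\pi)$, and $H(\tau,v[1:k])=O(\log N)$.

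Given $\tau$, the tuple $v[t]$ has law $\bigotimes_i\tau_i$. Let $\mu$ be the conditional law of $v[t]$ given $b_{t,k}$, and let $\nu_1,\dots,\nu_K$ be its marginals. The summand in \eqref{eq_tel} is then
\begin{align}
\E\Big[\sH\Big(\bigotimes_i\tau_i\Big)-\sH(\mu)-\sum_i\big(H(s_i)-H(\nu_i^s)\big)\Big]. \label{eq_summand}
\end{align}

{\flushleft 2) \emph{The marginals $\nu_i$ are conditionally independent.}}
Let $k<L$, and call the times in $\cF=[k+1:2L]\cup\{t\}$ \emph{free}. Let $G$ consist of everything in $b_{t,k}$ except the values of the permutations at the free times. Then $G$ determines the sets $A_i=\pi_i(\cF)$.

No symbol at a free time enters $G$. Hence, given $(G,\tilde v^N)$, the restrictions $\pi_i|_{\cF}$ are independent uniform bijections from $\cF$ onto $A_i$. In particular, the law of $\tilde v^N$ given $b_{t,k}$ equals its law given $G$. It follows that $\nu_i$ is a function of $(G,\pi_i(t))$. So $\nu_1,\dots,\nu_K$ are independent given $G$.

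Let $\hat\tau_i$ be the type of $v_i[\cF]$. Averaging over $\pi_i(t)\in A_i$ gives $\E[\nu_i|G]=\E[\hat\tau_i|G]$. Now $v_i[\cF]$ is a sample without replacement, of size more than $L$, from a population of type $\tau_i$. Since $\tau_i$ is part of $G$,
\begin{align}
\E\big\|\E[\nu_i|G]-\tau_i\big\|_1\le\E\|\hat\tau_i-\tau_i\|_1\le\sqrt{|\cV_i|/L}. \label{eq_type}
\end{align}

{\flushleft 3) \emph{The law $\mu$ is nearly a product.}}
Given $G$, the two index tuples
\begin{align*}
\big(\pi_1(t),\dots,\pi_{i-1}(t),\pi_i(t)\big)\quad\text{and}\quad\big(\pi_1(k+1),\dots,\pi_{i-1}(k+1),\pi_i(t)\big)
\end{align*}
are both uniform on $A_1\times\dots\times A_i$, and they are independent of $\tilde v^N$. Therefore
\begin{align*}
I\big(v_i[t];v_{[1:i-1]}[t]\,\big|\,b_{t,k}\big)
&=I\big(v_i[t];v_{[1:i-1]}[k+1]\,\big|\,b_{t,k}\big)\\
&\le H(v_i[t]\,|\,b_{t,k})-H(v_i[t]\,|\,b_{t,k+1}).
\end{align*}
The right side telescopes in $k$. The left side, summed over $i$, equals $\E D(\mu\|\bigotimes_i\nu_i)$. Hence
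\begin{align}
\frac1L\sum_{k=0}^{L-1}\E\,D\Big(\mu\Big\|\bigotimes_i\nu_i\Big)\le\frac{\log|\cV|}{L}. \label{eq_pin}
\end{align}

{\flushleft 4) \emph{Passing to the limit.}}
Average \eqref{eq_summand} over $t\in\cT$ and $k\in[0:L-1]$. Let $N\to\infty$ and then $L\to\infty$. By \eqref{eq_pin} and Pinsker's inequality, we may replace $\mu$ by $\bigotimes_i\nu_i$. By \eqref{eq_type}, we may replace $\tau_i$ by $\E[\nu_i|G]$. The state marginal of $\tau_i$ converges to $p(s_i)$ in probability, so we may also replace $H(s_i)$ by $H(\E[\nu_i^s|G])$. Each replacement has vanishing error, because the functions involved are bounded and uniformly continuous.

By step 2, the conditional expectation of the resulting expression given $G$ is exactly \eqref{eq_F}, evaluated at the conditional laws of the $\nu_i$. The type $\tau_i$ always meets the cost constraint. So, for each $\gamma>0$, these laws are $\gamma$-admissible with probability tending to one. Since $F$ is bounded, \eqref{eq_cont} completes the proof.
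\end{IEEEproof}

\subsection{Implication on the Gaussian Problem}
Gaussian noise makes output entropies insensitive to fine quantization, uniformly in the block length. The theorem therefore carries over.

\begin{theorem}[Gaussian Sum Capacity without Alignment]\label{thm_gint}
For the channel \eqref{eq_model}, with any parameters and any $m\ge1$, $C_m=\sR_m$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_quant}.
\end{IEEEproof}

It remains to evaluate $\sR_m$. In Sections~\ref{sec_scheme} and \ref{sec_gap}, $K$, $m$ and the powers are fixed. The symbol $o(1)$ denotes a term that vanishes as $N_o\to0$ and $\min_iQ_i\to\infty$, in any manner. Up to scaling, this is the regime of high SNR and strong interference.

\section{Shaped Modulo-Lattice Scheme}\label{sec_scheme}
We describe a family of test channels for $\sR_m$ and then make two choices of its parameters. All signals are now vectors in $\R^m$.

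\subsection{The Test Channel}
Let $\Lambda\subset\R^m$ be a lattice whose fundamental cell has volume $V$. Let $x_i$ be independent of $s_i$, with $\E\|x_i\|^2\le mP_i$, and put
\begin{align*}
u_i=[x_i+s_i]\bmod\Lambda.
\end{align*}
Then $I(u_i;s_i)\le\log V-h(x_i\bmod\Lambda)$. Since $y\bmod\Lambda=[\sum_iu_i+z]\bmod\Lambda$,
\begin{align*}
I(u;y)\ge h(y\bmod\Lambda)-h(z\bmod\Lambda)\ge h(s_1\bmod\Lambda)-h(z)=\log V-h(z)-o(1).
\end{align*}
Hence
\begin{align}
m\sR_m\ge\sum_{i=1}^Kh(x_i\bmod\Lambda)-(K-1)\log V-h(z)-o(1). \label{eq_scheme}
\end{align}

The scheme of \cite{PZ} takes $x_i$ uniform on a cell, so it needs no binning. A slight tilt of this distribution saves power to first order and costs entropy only to second order. This is why that scheme can be improved.

\subsection{Truncated Gaussian Inputs}
For a ball $B\subset\R^m$ centered at the origin, let $h_i(B)$ be the largest entropy of a random vector in $B$ with second moment at most $mP_i$. The maximizing density is $e^{-\lambda\|x\|^2}/Z(\lambda,B)$ on $B$, where
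\begin{align*}
Z(\lambda,B)=\int_Be^{-\lambda\|x\|^2}dx
\end{align*}
and $\lambda=\lambda_i(B)$ is the least nonnegative value that meets the constraint. Thus
\begin{align}
h_i(B)=\min_{\lambda\ge0}\big\{\log Z(\lambda,B)+m\lambda P_i\big\}, \label{eq_hi}
\end{align}
and the minimum is attained at $\lambda_i(B)$. Define
\begin{align}
\Phi(B)=\sum_{i=1}^Kh_i(B)-(K-1)\log|B|,\qquad
\ell_m=\frac12\log(2\pi eP_K)-\frac1m\sup_B\Phi(B). \label{eq_ell}
\end{align}
For $m=1$ the ball is an interval, and it is a cell of the lattice $|B|\mathbb Z$. Using the maximizing densities in \eqref{eq_scheme} gives
\begin{align}
\sR_1\ge\frac12\log\frac{P_K}{N_o}-\ell_1-o(1). \label{eq_in1}
\end{align}

\subsection{Longer Segments}
For general $m$, let every $x_i$ be uniform on the ball $B$ of squared radius $(m+2)P_K$. Its second moment is $mP_K$. By Stirling's formula,
\begin{align*}
\log|B|\ge\frac m2\log(2\pi eP_K)-\frac12\log(\pi m).
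\end{align*}

Let $n(x)$ be the number of $l\in\Lambda$ with $x+l\in B$. For $m\ge2$, Siegel's theorem \cite{Siegel} states that the mean of $\sum_{l\in\Lambda\setminus\{0\}}f(l)$ over lattices of cell volume $V$ is $\frac1V\int f$. Apply it with $V=|B|$ and $f(l)=|B\cap(B-l)|/|B|$. This gives a lattice with $\E\,n(x_i)\le2$. For $m=1$, take $\Lambda=|B|\mathbb Z$. In both cases
\begin{align*}
h(x_i\bmod\Lambda)=\log|B|-\E\log n(x_i)\ge\log|B|-\log2,
\end{align*}
and \eqref{eq_scheme} gives
\begin{align}
\sR_m\ge\frac12\log\frac{P_K}{N_o}-\frac1{2m}\log(4^K\pi m)-o(1). \label{eq_inm}
\end{align}

\section{Exact Gap to Capacity}\label{sec_gap}
We prove the outer bound in a form that also allows time sharing. Let $\overline{\sR}_m\ge\sR_m$ be defined like $\sR_m$, but with a common random variable $\theta$ that is independent of the states. The test channels may depend on $\theta$, all mutual informations are conditioned on $\theta$, and the powers are averaged over $\theta$.

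\begin{lemma}[Outer Bound]\label{lem_gout}
For every $m$, we have $\ell_m>0$ and
\begin{align*}
\overline{\sR}_m\le\frac12\log\frac{P_K}{N_o}-\ell_m+o(1).
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app_out}.
\end{IEEEproof}

\begin{lemma}[Inner Bounds]\label{lem_gin}
The right sides of \eqref{eq_in1} and \eqref{eq_inm} are lower bounds on $C_1$ and $C_m$, respectively.
\end{lemma}
\begin{IEEEproof}
Combine Section~\ref{sec_scheme} with Theorem~\ref{thm_gint}.
\end{IEEEproof}

\begin{theorem}[The Price of Unaligned Codebooks]\label{thm_gap}
For the channel \eqref{eq_model}, with any $K\ge2$ and any fixed powers,
\begin{align*}
C-C_1=\ell_1+o(1),\qquad C-C_m\ge\ell_m-o(1)\quad\text{for every }m,
\end{align*}
where the constants $\ell_m$ in \eqref{eq_ell} are strictly positive. If $P_{K-1}=P_K$, then for every $m$,
\begin{align}
\frac1{2m}\log\frac{\pi m}{16}-o(1)\le C-C_m\le\frac1{2m}\log(4^K\pi m)+o(1). \label{eq_rate}
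\end{align}
The same statements hold with $\overline{\sR}_m$ in place of $C_m$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_gap}.
\end{IEEEproof}

\begin{corollary}[Equal Powers]\label{cor_eq}
Suppose all powers are equal. Let $a>0$ be such that a standard normal variable conditioned on $[-a,a]$ has variance $1/K$. Then
\begin{align}
\ell_1=\frac{Ka^2}{2}-K\log\frac K{K-1}-\frac12\log\frac{2Ka^2}{\pi}. \label{eq_equal}
\end{align}
For $K=2$, $a\approx1.400$ and $\ell_1\approx0.168$ bit. For $K=3$, $a\approx1.083$ and $\ell_1\approx0.201$ bit. As $K\to\infty$, $\ell_1\to\frac12\log\frac{\pi e}6$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app_gap}.
\end{IEEEproof}

\begin{remark}
The largest sum rate in the single-letter region of \cite{PZ} is at most $\overline{\sR}_1$. It is at least $\sR_1$, by the deletion argument of Section~\ref{subsec_ach}. Its gap to capacity therefore tends to $\ell_1$. For $K=2$ this limit is positive and is largest at equal powers, since $\Phi$ is nondecreasing in $P_1$. So the loss predicted in \cite[Conjecture~1]{PZ} exists at every power ratio, and the conjectured value is too large at every power ratio.
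\end{remark}

\section{Conclusion}\label{sec_conc}
On a MAC with independent states, the random binning rate is exactly the sum capacity of codes that are not aligned with one another. On the Gaussian dirty MAC at strong interference and high SNR, it falls short of capacity by the explicit constant $\ell_1$. Alignment within segments of any fixed length leaves a positive gap. Shared structure of unbounded dimension, as in the lattice schemes of \cite{PZEK,Wang}, is therefore necessary to achieve capacity there.

We have not determined the full capacity region of interleaved codes, or the value of $C-C_m$ at a fixed SNR.

\begin{thebibliography}{99}
\bibitem{GP} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol. 9, 1980.
\bibitem{Costa} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, 1983.
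\bibitem{PZEK} T. Philosof, R. Zamir, U. Erez, and A. J. Khisti, ``Lattice strategies for the dirty multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{PZ} T. Philosof and R. Zamir, ``On the loss of single-letter characterization: The dirty multiple access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009. Numbering follows arXiv:0803.1120.
\bibitem{Wang} I-H. Wang, ``Distributed interference cancellation in multiple access channels,'' arXiv:1011.3588, 2010.
\bibitem{Jafar} S. A. Jafar, ``Capacity with causal and noncausal side information: A unified view,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, 2006.
\bibitem{PP} A. Padakandla and S. S. Pradhan, ``An achievable rate region based on coset codes for multiple access channel with states,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{Yang} W. Yang, Y. Liang, S. Shamai, and H. V. Poor, ``State-dependent Gaussian multiple access channels: New outer bounds and capacity results,'' arXiv:1705.01640, 2017.
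\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{BEK} B. Bandemer, A. El Gamal, and Y.-H. Kim, ``Optimal achievable rates for interference networks with random codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{SP} F. Shirani and S. S. Pradhan, ``On the sub-optimality of single-letter coding over networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{Montanari} A. Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol. 19, 2008.
\bibitem{RT} P. Raghavendra and N. Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. SODA}, 2012.
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins, and L. Zdeborov\'a, ``Information-theoretic thresholds from the cavity method,'' \emph{Adv. Math.}, vol. 333, 2018.
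\bibitem{Ahlswede} R. Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol. 7, 1982.
\bibitem{ESZ} U. Erez, S. Shamai, and R. Zamir, ``Capacity and lattice strategies for canceling known interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
\bibitem{Sener} M. Y. \c{S}ener, R. B\"ohnke, W. Xu, and G. Kramer, ``Achieving the dirty paper channel capacity with scalar lattices and probabilistic shaping,'' \emph{IEEE Commun. Lett.}, vol. 28, 2024.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Siegel} C. L. Siegel, ``A mean value theorem in geometry of numbers,'' \emph{Ann. of Math.}, vol. 46, 1945.
\end{thebibliography}

\appendices

\section{Proof of Theorem~\ref{thm_gint}}\label{app_quant}
We first bound the effect of a small perturbation on an output entropy.

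\begin{lemma}\label{lem_pert}
Let $b,d,d'$ be random vectors in $\R^n$ with finite second moments, jointly independent of $z\sim\mathcal N(0,N_oI)$. Suppose that $\E\|d\|^2\le n\xi^2N_o$ and that $d'$ is discrete. Then
\begin{align*}
|h(b+d+d'+z)-h(b+z)|\le2n\xi+H(d').
\end{align*}
\end{lemma}
\begin{IEEEproof}
Adding $d'$ changes a differential entropy by at most $H(d')$, so assume $d'=0$. Split $z$ into independent parts $z_1$ and $z_2$ with variances $N_o/(1+\xi)$ and $N_o\xi/(1+\xi)$. Then
\begin{align*}
h(b+d+z)-h(z)&\le I(b,d;\,b+z_1,d+z_2)\\
&\le h(b+z_1)-h(z_1)+h(d+z_2)-h(z_2)\\
&\le h(b+z)-h(z)+\tfrac n2\log(1+\xi)+\tfrac n2\log(1+\xi+\xi^2).
\end{align*}
The last two terms add up to at most $2n\xi$. Exchanging $b$ and $b+d$ gives the other direction.
\end{IEEEproof}

By Jensen's inequality, the bound also holds after conditioning on a variable that is, jointly with $b,d,d'$, independent of $z$.

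Let $q(r)$ be $r$ rounded toward zero to a multiple of $\delta$ if $|r|\le\delta^{-2}$, and let $q(r)=0$ otherwise. We apply $q$ to vectors componentwise. It has finite range, and $|q(r)|\le|r|$. Moreover $r-q(r)=d+d'$, where $|d|\le\delta$ and $d'/\delta$ is an integer of absolute value at most $\delta r^2$.

By Lemma~\ref{lem_pert} and the concavity of $\eta$, applying $q$ to any of the $x_i$ and $s_i$ in \eqref{eq_model} changes the output entropy per symbol, conditional or not, by at most
\begin{align*}
\epsilon(\delta)=\frac{4K\delta}{\sqrt{N_o}}+\sum_i\big[\eta(\delta P_i)+\eta(\delta Q_i)\big].
\end{align*}
This tends to zero with $\delta$.

Consider the finite channel $\hat y=\sum_iq(x_i)+\sum_iq(s_i)+z$, and let $\hat{\sR}_m$ be its binning rate. Quantizing a test channel of \eqref{eq_model} does not increase $I(u_i;s_i)$, so $\hat{\sR}_m\ge\sR_m-2\epsilon(\delta)$. In the other direction, a test channel of the finite channel can be driven by $q(s_i)$ and used on \eqref{eq_model}. This keeps $I(u_i;s_i)$ unchanged and loses at most $2\epsilon(\delta)$ per symbol, so $\hat{\sR}_m\le\sR_m+2\epsilon(\delta)$.

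For the converse, an interleaved code for \eqref{eq_model} induces one for the finite channel, because each encoder can privately generate $s_i$ from $q(s_i)$. Per symbol, $I(w;y^N|\pi)$ and $I(w;\hat y^N|\pi)$ differ by at most $2\epsilon(\delta)$. Lemma~\ref{lem_out} then gives $C_m\le\sR_m+4\epsilon(\delta)$.

For achievability, use on \eqref{eq_model} a nearly optimal test channel of the finite channel, with finite auxiliaries. The channel from $(x,q(s))$ to $y$ is memoryless, and it becomes a finite channel once $y$ is finely quantized. Lemma~\ref{lem_in} gives $C_m\ge\sR_m-4\epsilon(\delta)$. Letting $\delta\to0$ completes the proof.

\section{Proof of Lemma~\ref{lem_gout}}\label{app_out}
We need three facts. The first supplies the weights with which $K$ separate bounds will be averaged.

\begin{lemma}\label{lem_ball}
There is a centered ball $B^*$ such that, with $\lambda_i=\lambda_i(B^*)$, the numbers $\omega_i=2\lambda_iP_i$ lie in $[0,1)$ and sum to one. Put $\kappa_i=Z(\lambda_i,B^*)/|B^*|^{1-\omega_i}$. Then
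\begin{align}
\int_De^{-\lambda_i\|x\|^2}dx\le\kappa_i|D|^{1-\omega_i} \label{eq_kappa}
\end{align}
for every measurable set $D\subset\R^m$, and
\begin{align}
\sum_i(\log\kappa_i+m\lambda_iP_i)=\Phi(B^*)=\sup_B\Phi(B). \label{eq_dual}
\end{align}
\end{lemma}
\begin{IEEEproof}
The number $2\lambda_i(B)P_i$ is continuous in the radius $r$ of $B$. It is zero for small $r$ and tends to one as $r\to\infty$. Since $K\ge2$, the sum over $i$ equals one for some ball $B^*$.

For fixed $\lambda$, differentiating in two ways gives
\begin{align}
\frac{\partial\log Z(\lambda,B)}{\partial\log|B|}=1-\frac{2\lambda}m\E\|x\|^2=\frac{|B|e^{-\lambda r^2}}{Z(\lambda,B)}, \label{eq_deriv}
\end{align}
where $x$ has density $e^{-\lambda\|x\|^2}/Z(\lambda,B)$ on $B$. The last expression is the reciprocal of the average of $e^{\lambda r^2(1-\|x\|^2)}$ over the unit ball. It is therefore positive and nonincreasing in $r$. At $(\lambda_i,B^*)$ it equals $1-\omega_i$. So $\omega_i<1$, and $B^*$ maximizes $Z(\lambda_i,B)/|B|^{1-\omega_i}$ over centered balls. Among sets of a given volume, the centered ball maximizes the integral in \eqref{eq_kappa}. This proves \eqref{eq_kappa}.

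By \eqref{eq_hi} and \eqref{eq_kappa},
\begin{align*}
h_i(B)\le\log\kappa_i+m\lambda_iP_i+(1-\omega_i)\log|B|,
\end{align*}
with equality at $B^*$. Since $\sum_i(1-\omega_i)=K-1$, summing over $i$ gives \eqref{eq_dual}.
\end{IEEEproof}

It follows that
\begin{align}
m\ell_m=\Big[\frac m2\log(2\pi eP_K)-h_K(B^*)\Big]+\sum_{i<K}\big[\log|B^*|-h_i(B^*)\big]. \label{eq_pos}
\end{align}
Every bracket is nonnegative. The first is positive, because a vector supported on a ball is not Gaussian. Hence $\ell_m>0$.

The second fact is the inequality for quantizers.

\begin{lemma}\label{lem_cell}
Let $s$ have a density on a bounded set $D\subset\R^m$. Let $a$ be jointly distributed with $s$, take values in a translate of a cubic lattice, and have finite second moment. Then
\begin{align*}
h(s)-\omega_iH(a)-(1-\omega_i)\log|D|\le\log\kappa_i+\lambda_i\E\|s-a\|^2.
\end{align*}
\end{lemma}
\begin{IEEEproof}
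Let $a$ take the value $a_j$ with probability $p_j>0$, and define
\begin{align*}
\psi(x)=\max_j\big\{\omega_i\log p_j-\lambda_i\|x-a_j\|^2\big\}.
\end{align*}
Partition $D$ into sets $D_j$ on which the index $j$ attains the maximum. Then
\begin{align*}
h(s)-\omega_iH(a)-\lambda_i\E\|s-a\|^2
&\le h(s)+\E\psi(s)\\
&\overset{\rm(a)}{\le}\log\int_De^{\psi}=\log\sum_jp_j^{\omega_i}\int_{D_j}e^{-\lambda_i\|x-a_j\|^2}dx\\
&\overset{\rm(b)}{\le}\log\kappa_i+\log\sum_jp_j^{\omega_i}|D_j|^{1-\omega_i}\\
&\overset{\rm(c)}{\le}\log\kappa_i+(1-\omega_i)\log|D|.
\end{align*}
Here (a) is Gibbs' inequality, (b) is \eqref{eq_kappa}, and (c) is H\"older's inequality.
\end{IEEEproof}

The third fact concerns dithered grids. Partition $\R^m$ into cubes of side $\Delta$, with a uniform offset $d$ that is independent of the random vectors $(\alpha,\beta)$. Let $c$ be the center of the cube that contains $\alpha$. Then $c$ determines $d$. The error $c-\alpha$ is uniform on a cube and independent of $(\alpha,\beta)$. In coordinate $j$, the indices of the cubes containing $\alpha$ and $\beta$ differ by an integer whose mean absolute value is $\E|\alpha_j-\beta_j|/\Delta$. Hence
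\begin{align}
H(c\,|\,\beta,d)\le m\,\eta\Big(\Delta^{-1}\sqrt{\E\|\alpha-\beta\|^2/m}\Big). \label{eq_grid}
\end{align}

Now take any test channel with time sharing, and let
\begin{align*}
mR=I(u;y|\theta)-\sum_lI(u_l;s_l|\theta).
\end{align*}
Fix a large $M$ and a small $\delta$. Let $c_l$ be the center of the cube containing $s_l$ in a grid of side $M$ with offset $d_l$. Let $a_l$ be the center of the cube containing $x_l+s_l$ in a grid of side $\delta$ with offset $d_l'$. All offsets are independent of each other and of everything else. Put
\begin{align*}
A_l=h(s_l\,|\,u_l,\theta,c_l),\qquad E_l=H(a_l\,|\,u_l,\theta,c_l,d_l').
\end{align*}
The $o(1)$ terms below are uniform over test channels, for fixed $M$ and $\delta$.

{\flushleft 1) \emph{Revealing all but one state coarsely.}}
Fix $i$, and give the receiver $c_{-i}=(c_l)_{l\ne i}$. The users are independent given $\theta$, so
\begin{align*}
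I(u;y|\theta)&\le\sum_{l\ne i}I(u_l;c_l|\theta)+I(u;y|c_{-i},\theta)\\
&\le\sum_{l\ne i}I(u_l;c_l|\theta)+h\Big(y-\sum_{l\ne i}c_l\Big)-h(x_i+s_i+z\,|\,u_i,\theta).
\end{align*}
The vector $y-\sum_{l\ne i}c_l$ differs from $s_i$ by a vector of bounded second moment. By the Gaussian maximum entropy bound, its entropy is at most $h(s_i)+o(1)$.

For $l\ne i$, we have
\begin{align*}
I(u_l;s_l|\theta)-I(u_l;c_l|\theta)=I(u_l;s_l|c_l,\theta)=h(s_l|c_l)-A_l.
\end{align*}
Also $h(s_l|c_l)=h(s_l)+m\log M-h(c_l)\ge m\log M-o(1)$. Combining these bounds gives
\begin{align}
mR\le h(s_i|u_i,\theta)-h(x_i+s_i+z|u_i,\theta)+\sum_{l\ne i}(A_l-m\log M)+o(1). \label{eq_s1}
\end{align}

{\flushleft 2) \emph{Replacing the output by a quantizer.}}
By data processing and \eqref{eq_grid},
\begin{align}
h(x_i+s_i+z|u_i,\theta)-h(z)&\ge I(a_i;x_i+s_i+z\,|\,u_i,\theta,d_i')\notag\\
&\ge H(a_i|u_i,\theta,d_i')-m\,\eta(\sqrt{N_o}/\delta). \label{eq_s2}
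\end{align}
The last term is $o(1)$. Next, the chain rule gives
\begin{align*}
h(s_i|u_i,\theta)&=H(c_i|u_i,\theta,d_i,d_i')+A_i,\\
H(a_i|u_i,\theta,d_i')&=I(a_i;c_i|u_i,\theta,d_i,d_i')+E_i.
\end{align*}
We have $\E\|s_i-a_i\|^2\le m(P_i+\delta^2/12)$. Subtracting the two identities and using \eqref{eq_grid} again,
\begin{align}
h(s_i|u_i,\theta)-H(a_i|u_i,\theta,d_i')\le A_i-E_i+H(c_i|a_i,d_i)\le A_i-E_i+\epsilon_M, \label{eq_s3}
\end{align}
where $\epsilon_M=m\,\eta(\sqrt{P_1+\delta^2}/M)$. From \eqref{eq_s1}--\eqref{eq_s3}, for every $i$,
\begin{align}
mR+h(z)\le\sum_{l=1}^KA_l-E_i-(K-1)m\log M+\epsilon_M+o(1). \label{eq_s4}
\end{align}

{\flushleft 3) \emph{Averaging over the users.}}
Average \eqref{eq_s4} over $i$ with the weights $\omega_i$. This gives
\begin{align*}
mR+h(z)\le\sum_{i=1}^K\big[A_i-\omega_iE_i-(1-\omega_i)\log M^m\big]+\epsilon_M+o(1).
\end{align*}
Given $(u_i,\theta,c_i,d_i')$, the vector $s_i$ lies in a cube of volume $M^m$, and $a_i$ lies in a fixed translate of $\delta\mathbb Z^m$. Conditioning on $d_i'$ does not change $A_i$. By Lemma~\ref{lem_cell}, the $i$-th bracket is at most $\log\kappa_i+m\lambda_i(P_i+\delta^2/12)$. By \eqref{eq_dual},
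\begin{align*}
mR\le\Phi(B^*)-\frac m2\log(2\pi eN_o)+\frac{m\delta^2}{12}\sum_i\lambda_i+\epsilon_M+o(1).
\end{align*}
Take the supremum over test channels and pass to the limit in $N_o$ and the $Q_i$. Then let $M\to\infty$ and $\delta\to0$. This proves the lemma.

\section{Proofs of Theorem~\ref{thm_gap} and Corollary~\ref{cor_eq}}\label{app_gap}
We first recall from \cite{PZEK} why
\begin{align}
C=\frac12\log\frac{P_K}{N_o}+o(1). \label{eq_C}
\end{align}
Reveal $s_{[1:K-1]}^N$ to the receiver. Fano's inequality and the Gaussian maximum entropy bound give
\begin{align*}
N\Big(\sum_iR_i-\epsilon_N\Big)&\le h(s_K^N)+N\cdot o(1)-h(x_K^N+s_K^N+z^N|w)\\
&\le h(x_K^N+z^N)-h(z^N)+N\cdot o(1),
\end{align*}
where $\epsilon_N\to0$. So $C\le\frac12\log(1+P_K/N_o)+o(1)$. The matching lower bound follows from $C\ge C_m$ and Lemma~\ref{lem_gin}, since $m$ is arbitrary.

Combining \eqref{eq_C} with Theorem~\ref{thm_gint} and Lemmas~\ref{lem_gout} and \ref{lem_gin} proves all of Theorem~\ref{thm_gap} except the left inequality in \eqref{eq_rate}.

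For that inequality, let $P_{K-1}=P_K=P$. Let $p$ be the density that attains $h_K(B^*)=h_{K-1}(B^*)$. Let $p_G$ be the density of $\mathcal N(0,PI_m)$, and let $p_U$ be uniform on $B^*$. By \eqref{eq_pos} and Gibbs' inequality,
\begin{align*}
m\ell_m\ge D(p\|p_G)+D(p\|p_U)\ge-2\log\int\sqrt{p_Gp_U}.
\end{align*}
Both densities are spherically symmetric, so the integral can be computed from the laws of $t=m\log\|x\|$. Under $p_U$, the density of $t$ is $e^{t-t_0}$ on a half-line $t\le t_0$, and its square root integrates to $2$. Under $p_G$, with $\rho=\|x\|^2/(2P)$, the density of $t$ is
\begin{align*}
\frac{\rho^{m/2}e^{-\rho}}{\Gamma(m/2+1)}\le\frac1{\sqrt{\pi m}},
\end{align*}
by Stirling's bound. Hence $\int\sqrt{p_Gp_U}\le2(\pi m)^{-1/4}$ and $m\ell_m\ge\frac12\log\frac{\pi m}{16}$. This proves the theorem.

For the corollary, take $m=1$ and equal powers $P$. In Lemma~\ref{lem_ball}, every $\omega_i$ then equals $1/K$. The constant $\ell_1$ is invariant under scaling, so we may take $P=1/K$. Then $\lambda_i=\frac12$ and $B^*=[-a,a]$. The value of $a$ is unique because \eqref{eq_deriv} is strictly decreasing in the radius. With $Z=Z(\frac12,B^*)$, \eqref{eq_deriv} and \eqref{eq_hi} give
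\begin{align*}
Z=\frac K{K-1}\,2a\,e^{-a^2/2},\qquad h_i(B^*)=\log Z+\frac1{2K}.
\end{align*}
Substituting into \eqref{eq_ell} gives \eqref{eq_equal}.

Finally, the interval of length $\sqrt{12P}$ shows that $\ell_1\le\frac12\log\frac{\pi e}6$. As $K\to\infty$, we have $a\to0$, and the maximizing density becomes uniform after rescaling. The first bracket in \eqref{eq_pos} then tends to $\frac12\log\frac{\pi e}6$, and so does $\ell_1$.

\end{document}
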